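\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{otherstheorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\el}{\mathfrak l}
\newcommand{\te}{\mathfrak t}
\newcommand{\Gh}{\widehat G}

\begin{document}
\title{Periodic Moufang loops and groups with triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
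We prove that every periodic profinite Moufang loop is locally finite. We also prove that a finitely generated periodic residually-$p$ Moufang loop is finite unless its pro-$p$ completion contains a nonabelian free group. No bound on the orders of the elements is assumed, and no prime is excluded. This extends theorems of Wilson and Zelmanov from groups to Moufang loops. The main computations take place in graded Hopf algebras attached to groups with triality.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Moufang loop} is a set $Q$ with a product and an identity element, such that the translations $L_a\colon x\mapsto ax$ and $R_a\colon x\mapsto xa$ are bijective and $(ax)(ya)=(a(xy))a$. Groups and the octonions of norm $1$ are the basic examples. Any two elements of a Moufang loop generate a group \cite{Br}, so orders of elements are defined and questions of Burnside type make sense. We call $Q$ \emph{periodic} if all its elements have finite order, and \emph{locally finite} if its finitely generated subloops are finite. It is \emph{profinite} (\emph{pro-$p$}) if it is an inverse limit of finite Moufang loops (of $p$-power order). A \emph{subgroup} of $Q$ is an associative subloop.

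Golod's groups are finitely generated, periodic, residually-$p$ and infinite. The following results show how little has to be added to these conditions to force finiteness.

\begin{otherstheorem}[\cite{Wi,WZ,Ze92,Ze17}]
Every periodic profinite group is locally finite. A finitely generated periodic residually-$p$ group is finite if its pro-$p$ completion has no nonabelian free subgroup.
\end{otherstheorem}

For Moufang loops, the corresponding results in the literature concern bounded exponent, that is, the restricted Burnside problem. Prime exponents were treated by Grishkov \cite{Gr85} and Nagy \cite{Na}. The exponents $p^k$ with $p>3$ were treated by Grishkov, Sabinina and Zelmanov \cite{GSZ}, whose paper is the closest to this one.

The link with group theory is due to Glauberman \cite{Gl} and Doro \cite{Do}. A group $G$ with an action of $S=\langle\sigma,\rho\mid \sigma^2=\rho^3=(\sigma\rho)^2=1\rangle$ is a \emph{group with triality} if
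\[
[g,\sigma]\,[g,\sigma]^\rho\,[g,\sigma]^{\rho^2}=1\qquad\text{for all } g\in G.
\]
In the form given by Grishkov and Zavarnitsine \cite{GZ06}, the set $\M(G)=\{[g,\sigma]\mid g\in G\}$ is then a Moufang loop under $x\cdot y=x^{-\rho}yx^{-\rho^2}$, and every Moufang loop arises in this way. Benkart, Madariaga and P\'erez-Izquierdo \cite{BMP} carried this construction over to cocommutative Hopf algebras. In characteristic $\neq2,3$ they connected it with Lie algebras with triality and Malcev algebras.

There are two obstacles to transferring the theorem above through this dictionary. First, periodicity of $\M(G)$ concerns only the special elements $[g,\sigma]$, so the results for groups do not apply to $G$. Second, the passage to Malcev algebras is not available at the primes $2$ and $3$. Our purpose is to overcome both.

\begin{theoremA}
Every periodic profinite Moufang loop is locally finite.
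\end{theoremA}

\begin{theoremB}
Let $p$ be any prime, and let $Q$ be a finitely generated periodic residually-$p$ Moufang loop. Then either $Q$ is finite, or its pro-$p$ completion has a nonabelian free subgroup.
\end{theoremB}

In particular, a loop as in Theorem B is finite as soon as it satisfies some identity that fails in some group, for instance an Engel identity. The restricted Burnside problem is the special case of Theorem A in which the exponent is bounded. Theorem A depends on the classification of finite simple groups. We do not treat compact loops that are not assumed to be profinite.

The main idea concerns the prime $2$. We replace $G$ by the group generated by the $G$-conjugates of $\sigma$, and consider its graded Lie algebra $\el$. Each of these involutions gives an element $e\in\el$ with $e^2=0$, so that $[e,\el]$ is a subalgebra. Triality implies that the derived algebras of these subalgebras add up to an ideal, and the quotient by this ideal is generated by sandwiches. It follows, with no periodicity assumption, that $[e,\el]$ is a finitely generated Lie algebra. This brings Zelmanov's theory to bear. For the prime $3$ we instead adjoin $\rho$ to $G$ before passing to the graded algebra.

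Sections \ref{sec:triality} and \ref{sec:graded} set up the groups and algebras. Sections \ref{sec:two} and \ref{sec:odd} prove Theorem B. In Section \ref{sec:chief} we analyze the chief factors of a group with triality. This analysis replaces Wilson's reduction \cite{Wi} to pro-$p$ groups, and it leads to Theorem A in Section \ref{sec:final}.

\section{Groups with triality and their reflections}\label{sec:triality}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. In profinite groups and loops, subgroups and generation are understood in the closed sense unless we say \emph{abstract}.

Let $G$ be a group with triality, and put $\Gh=G\rtimes S$. Let $\sigma_1=\sigma$, $\sigma_2=\sigma^\rho$, $\sigma_3=\sigma^{\rho^2}$ and $D_i=\sigma_i^G$. The elements of $D_i$ will be called \emph{reflections of color $i$}. Their union $D$ is a single conjugacy class of $\Gh$, and $D_1=\M(G)\sigma$. We use the following standard facts; see \cite{Do,GZ06,HN} and \cite[Lemmas 1--3]{GZ15}.
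\begin{enumerate}[(T1)]
\item For $x\in\M(G)$ the elements $x,x^\rho,x^{\rho^2}$ commute, and $x=[x^\rho,\sigma]$. The powers of $x$ in the loop and in $G$ agree.
\item Identify $y\in\M(G)$ with $y\sigma\in D_1$. Then conjugation by $x^\rho$, $x^{\rho^2}$ and $x$ is $L_x$, $R_x$ and $(L_xR_x)^{-1}$ respectively.
\item If $s,t\in D$ have different colors, then $\langle s,t\rangle\cong S$, and $G$ is a group with triality relative to $\langle s,t\rangle$.
\end{enumerate}
We call the subgroups in (T3) \emph{frames}. Thus, if $x=ss'$ is a product of two reflections of the same color, and $\theta$ has order $3$ in a frame containing $s$, then
\begin{equation}\label{eq:tri}
x,\ x^\theta,\ x^{\theta^2}\ \text{commute, and}\quad x\,x^\theta x^{\theta^2}=1.
\end{equation}

Let $x_1,\dots,x_m\in\M(G)$. The abstract subgroup $G_0$ generated by all $x_i$ and $x_i^\rho$ is $S$-invariant. By (T1) and (T2), $\M(G_0)$ is the abstract subloop $Q_0$ generated by the $x_i$.

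\begin{definition}
A profinite group with triality $G$ is \emph{of finite type} if $G_0$ is dense in $G$ for some $x_1,\dots,x_m\in\M(G)$.
\end{definition}

In that case $\Gh$ is generated by the $m+2$ reflections $\sigma_1,\sigma_2,x_1\sigma,\dots,x_m\sigma$. Quotients by closed $S$-invariant normal subgroups are again of finite type.

Every profinite Moufang loop has the form $\M(G)$ with $G$ profinite. Indeed, for a finite loop $Q$ take Doro's universal group $\mathcal D(Q)$ (see \cite{BMP}) modulo the center of $\mathcal D(Q)\rtimes S$. This is a finite group with triality, its loop is $Q$, and it is functorial for surjections. So we may pass to inverse limits. If $Q$ is a finite $p$-loop, then its multiplication group is a $p$-group \cite{Br,Gl,GW}. The group just constructed is then nilpotent by (T2), and it is generated by $p$-elements, so it is a $p$-group. Hence a finitely generated profinite (pro-$p$) Moufang loop comes from a profinite (pro-$p$) group of finite type.

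\begin{lemma}\label{lem:schur}
Let $G$ be of finite type. If the center of $\Gh$ has finite index $i$, then $|G|$ is finite and bounded in terms of $i$. In particular, $G$ is finite if $\M(G)$ is finite.
\end{lemma}
\begin{proof}
By Schur's theorem the derived group of $\Gh$ has bounded order. It has index at most $2$, because $\Gh$ is generated by a class of involutions. For the last claim, the center of $\Gh$ is the kernel of its action on $D$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $G$ be of finite type, and let $H\le G$ be open and normal in $\Gh$. If $[H,\sigma]$ is periodic, then $G$ is finite.
\end{lemma}
\begin{proof}
Let $K$ be the product of the groups $[H,s]$, where $s$ runs over the $m+2$ generating reflections. These groups are periodic and normal in $H$, so $K$ is periodic. Moreover $K$ is normal in $\Gh$, and $H/K$ is central in $\Gh/K$. By Lemma \ref{lem:schur}, $G/K$ is finite. So $G$ is a finitely generated periodic profinite group, and it is finite by \cite{Ze92}.
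\end{proof}

\begin{lemma}\label{lem:classes}
Let $G$ be a pro-$2$ group of finite type, and let $\Gamma=\langle D_1\rangle$. Then $D_1$ is a union of finitely many $\Gamma$-classes, and $\Gamma$ is finitely generated. An element of $G$ that fixes one of these classes fixes all of them.
\end{lemma}
\begin{proof}
The group $G$ normalizes $\Gamma$. By (T2), the $\Gamma$-classes are therefore the classes of a closed congruence on $\M(G)$. Each $x\in\M(G)$ lies in $\Gamma$ and moves $1$ to $x^{-2}$, so the quotient loop has exponent at most $2$. A Moufang loop of exponent $2$ is an elementary abelian group. This one is finitely generated, hence finite, and $G$ acts on it by translations. Finally, the pro-$2$ group $\Gamma$ is generated by representatives of the classes.
\end{proof}

\section{Graded Hopf algebras of pro-$p$ groups with triality}\label{sec:graded}

Theorem B follows from the next statement, which is proved in Sections \ref{sec:graded}--\ref{sec:odd}.

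\begin{theorem}\label{thm:prop}
Let $G$ be a pro-$p$ group with triality of finite type, and suppose that $Q_0$ is periodic. If $\M(G)$ has no nonabelian free subgroup, then $\M(G)$ is finite.
\end{theorem}

We need two results on Lie algebras over an arbitrary field. Recall that $a$ is a \emph{sandwich} if $(\ad a)^2=0$ and $\ad a\,\ad b\,\ad a=0$ for all $b$. In characteristic $\ne2$ the first condition implies the second.

\begin{theorem}[Kostrikin--Zelmanov \cite{KZ}]\label{thm:KZ}
A Lie algebra generated by finitely many sandwiches is nilpotent.
\end{theorem}

\begin{theorem}[Zelmanov {\cite[Theorem 1.1]{Ze17}}]\label{thm:Z}
Suppose that a Lie algebra satisfies a polynomial identity and is generated by a finite set, all iterated commutators of whose elements are ad-nilpotent. Then it is nilpotent.
\end{theorem}

Let $P$ be a finitely generated pro-$p$ group, and let $I$ be the augmentation ideal of $\F_p[[P]]$. Put
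\[
\A=\bigoplus_{i\ge0}\A_i,\qquad \A_i=I^i/I^{i+1},\qquad P_i=P\cap(1+I^i).
\]
The \emph{symbol} of $g\in P_i$ is $\bar g=g-1+I^{i+1}\in\A_i$. Products in $P_i$ correspond to sums of symbols, and group commutators correspond to Lie brackets. An element of finite order has a nilpotent symbol. The Hopf algebra $\A$ is the restricted enveloping algebra of $\bigoplus P_i/P_{i+1}$, and this restricted Lie algebra is generated by $\A_1$ \cite[Chapter 12]{DDMS}. We write $\el$ for the ordinary Lie subalgebra of $\A$ generated by $\A_1$.

Suppose that an automorphism $\alpha$ acts trivially on $P/P_{j+1}$, with $j\geq 1$. By induction, $\alpha-1$ maps $I^i$ into $I^{i+j}$. So $[P_i,\alpha]\le P_{i+j}$, and $\alpha-1$ induces a derivation $\partial_\alpha$ of $\A$ of degree $j$.

We will linearize group identities as follows. Fix $g_j\in P_{d_j}$, $d_j\ge1$, for $1\le j\le r$. Let $\Lambda$ be the algebra of all functions from the set of subsets of $\{1,\dots,r\}$ to $\F_p[[P]]$. Let $\ep_j\in\Lambda$ take the value $1$ on the subsets containing $j$, and $0$ on the others. Then
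\[
\gamma_j=1+(g_j-1)\ep_j
\]
takes its values in $P$, so identities of $P$ may be applied to the $\gamma_j$. Put $\ep_J=\prod_{j\in J}\ep_j$, $d_J=\sum_{j\in J}d_j$, and
\[
\Lambda_k=\bigoplus_J I^{k+d_J}\ep_J\qquad(k\ge0).
\]
Then $\Lambda_k\Lambda_l\subseteq\Lambda_{k+l}$, and the product of two terms with overlapping sets $J$ lies in $\Lambda_{k+l+1}$. Hence $\bigoplus\Lambda_k/\Lambda_{k+1}$ embeds in $\A\otimes E$, where $E=\F_p[\ep_1,\dots,\ep_r]/(\ep_1^2,\dots,\ep_r^2)$. At level $0$, the image of $\gamma_j$ is $1+\bar g_j\ep_j$, and the image of a constant $h\in P$ is $1$.

Now let $G$ be as in Theorem \ref{thm:prop}. We choose $P$, a subgroup $X\le P$, a map $c\colon X\to P$, a linear map $c_*$ and a level $\lambda$ as follows:
\[
\begin{array}{c|c|c|c|c|c}
 & P & X & c(g) & c_*(z) & \lambda\\ \hline
p=2 & \Gamma & \Gamma & [\sigma,g] & [\bar\sigma,z] & 1\\
p=3 & G\langle\rho\rangle & G & [\rho,[g,\sigma]] & [\bar\rho,z^\sigma-z] & 1\\
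p>3 & G & G & [g,\sigma]^\rho[g,\sigma]^{-\rho^2} & (z^\sigma-z)^\rho-(z^\sigma-z)^{\rho^2} & 0
\end{array}
\]
Let $g_0,g_1,\dots,g_r\in X$. In each case $c(g_0\gamma_1\cdots\gamma_r)-1$ lies in $\Lambda_\lambda$, and its image at level $\lambda$ is congruent to
\begin{equation}\label{eq:first}
\sum_j c_*(\bar g_j)\ep_j \pmod{(\ep_1,\dots,\ep_r)^2}.
\end{equation}
For $p\le3$ this follows from the formula $[h,g]-1=h^{-1}\big((h-1)^g-(h-1)\big)$ with $h=\sigma$ or $h=\rho$. For $p>3$ it is immediate.

The next lemma adapts an argument of Wilson and Zelmanov \cite{WZ}.

\begin{lemma}\label{lem:PI}
There are a nonzero multilinear Lie polynomial $f$ and an integer $k$ such that $f(c_*(\bar g_1),\dots,c_*(\bar g_r))=0$ whenever $g_j\in X\cap P_{d_j}$ and all $d_j\ge k$.
\end{lemma}
\begin{proof}
Let $g,h\in X$, and let $K$ be the abstract subloop generated by $[g,\sigma]$ and $[h,\sigma]$. It is a group without nonabelian free subgroups. The abstract group generated by $K\sigma$ and $S$ acts on its reflections, which form three copies of $K$, and the kernel of this action is central. By (T2), a subgroup of finite index acts on each copy through a quotient of $K\times K$. So this group has no nonabelian free subgroup either. Hence $u(c(g),c(h))=1$ for some nontrivial group word $u$.

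There are only countably many words. By Baire's theorem there are $u\ne1$, $g_0,h_0\in X$ and $k$ such that
\[
u\big(c(g_0g),c(h_0h)\big)=1\qquad\text{for all } g,h\in X\cap P_k .
\]
Let $f_0$ be the lowest homogeneous term of the Magnus expansion of $u-1$ over $\F_p$. Choose a nonzero component of $f_0$, of bidegree $(a,b)$ say, and put $r=a+b$. Substitute $g=\gamma_1\cdots\gamma_a$ and $h=\gamma_{a+1}\cdots\gamma_r$, and take the coefficient of $\ep_1\cdots\ep_r$ at level $r\lambda$.

By \eqref{eq:first}, the other components of $f_0$ and the higher terms do not contribute. We obtain the required equation, where $f$ is the full linearization of the chosen component. This $f$ is nonzero. It is primitive because $f_0$ is, and a multilinear primitive element is a Lie polynomial.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $p$ be odd. If $\{z\in\el\mid z^\sigma=-z\}$ has a finite basis of homogeneous nilpotent elements, then $\M(G)$ is finite.
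\end{lemma}
\begin{proof}
Extend this basis to a homogeneous basis of $\el$ consisting of eigenvectors of $\sigma$. The $p^j$-th powers of the basis elements, $j\ge0$, span $\bigoplus P_i/P_{i+1}$. So $\sigma$ acts trivially on $P_i/P_{i+1}$ for all large $i$. By coprimality $\sigma$ centralizes an open subgroup of $P$, and therefore $D_1$ is finite.
\end{proof}

\section{The prime $2$}\label{sec:two}

In this section $P=\Gamma$. For $s\in D_1$ put
\[
e_s=\bar s\in\A_1,\qquad \m_s=[e_s,\el],\qquad \m_s'=[\m_s,\m_s].
\]
The element $e_s$ depends only on the $\Gamma$-class of $s$, and the finitely many $e_s$ span $\A_1$. Since $e_s^2=0$, we have $(\ad e_s)^2=0$ and
\begin{equation}\label{eq:sub}
[[e_s,y],[e_s,z]]=[e_s,[y,[e_s,z]]].
\end{equation}
So $\m_s$ is a graded subalgebra of $\el$. The group $G$ acts on $\el$ by automorphisms and permutes the $\m_s$ transitively.

The following lemma is where triality enters.

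\begin{lemma}\label{lem:key}
For all $r,s\in D_1$ we have $[e_r,\m_s']\subseteq\m_r'$.
\end{lemma}
\begin{proof}
We begin with an identity. Let $w=vv'$, where $v,v'$ are reflections of the same color, different from $1$. Apply \eqref{eq:tri} to $w$ with $\theta=rv$. Since $w^{\theta^2}=w^{vr}=(w^{-1})^r$, we obtain
\begin{equation}\label{eq:transport}
[w,r]=w^{rv}.
\end{equation}

Let $y\in\m_s'$ be homogeneous of degree $i$, so that $i\ge4$. As $y\in[e_s,\el]$, it is the symbol of an element $x=ss^g\in\Gamma_i$. Choose $t\in D_2$, and put $u=s^t\in D_3$. The element $\theta=ts$ conjugates $s$ to $t$ and $t$ to $u$, and $\theta^2=us$. Put $x_t=x^\theta$ and $x_u=x^{\theta^2}$. Then $x^{-1}=x_tx_u$ by \eqref{eq:tri}, and \eqref{eq:transport} gives
\[
[x_t,r]=x^a,\qquad [x_u,r]=x^b,\qquad\text{where } a=tsrt,\quad b=usru .
\]
Both $a$ and $b$ lie in $G$, and both conjugate $s$ to $r$.

The same computation, for any $r'\in D_1$, shows that $[x_u,r']$ is a $G$-conjugate of $x$ and so lies in $\Gamma_i$. Thus $x_u$ acts trivially on $\Gamma/\Gamma_i$, and $[\Gamma_i,x_u]\le\Gamma_{2i-1}\le\Gamma_{i+2}$. Put $z=x^a$ and $\alpha=a^{-1}b$. Since also $z^2\in\Gamma_{i+2}$, we get
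\begin{equation}\label{eq:key}
[x^{-1},r]=[x_t,r]^{x_u}[x_u,r]\equiv zz^\alpha\equiv[z,\alpha]\pmod{\Gamma_{i+2}}.
\end{equation}

The element $\alpha$ centralizes $r$. By Lemma \ref{lem:classes} it fixes every $\Gamma$-class in $D_1$. So it acts trivially on $\Gamma/\Gamma_2$ and induces a derivation $\partial_\alpha$ of degree $1$. For $v\in D_1$ write $v^\alpha=v^h$ with $h\in\Gamma$. Then $\partial_\alpha e_v=[e_v,\bar h]\in\el$, so $\partial_\alpha$ preserves $\el$. It kills $e_r$, and hence it preserves $\m_r$ and $\m_r'$.

Taking symbols in \eqref{eq:key} gives $[y,e_r]=\partial_\alpha(y^a)$. Since $y^a\in\m_r'$, the lemma follows.
\end{proof}

The next result holds for every pro-$2$ group of finite type.

\begin{proposition}\label{prop:fg}
Each $\m_s$ is generated as a Lie algebra by finitely many homogeneous elements.
\end{proposition}
\begin{proof}
The $e_r$ generate $\el$. By Lemma \ref{lem:key}, $\mathfrak j=\sum_s\m_s'$ is therefore an ideal of $\el$, and $[e_s,\mathfrak j]\subseteq\m_s'$. By \eqref{eq:sub}, each $e_s$ is a sandwich in $\el/\mathfrak j$. So $\el/\mathfrak j$ is finite dimensional by Theorem \ref{thm:KZ}. The map $\ad e_s$ induces a surjection $\el/\mathfrak j\to\m_s/\m_s'$. A positively graded Lie algebra with finite-dimensional abelianization is generated by finitely many homogeneous elements.
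\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop} for $p=2$]
The abstract group generated by $Q_0\sigma$ is dense in $\Gamma$. So every homogeneous element of $\m_\sigma$ is the symbol of an element $[\sigma,g]\in Q_0$. It is therefore nilpotent in $\A$, and hence ad-nilpotent.

By Lemma \ref{lem:PI}, the elements of $\m_\sigma$ of large degree satisfy a polynomial identity. Substituting long commutators for the variables, we get an identity of $\m_\sigma$. By Proposition \ref{prop:fg} and Theorem \ref{thm:Z}, $\m_\sigma$ is finite dimensional, and so is every $\m_s$.

Now $\el=\sum_s(\F_2e_s+\m_s)$ has a finite basis of nilpotent elements. By the Poincar\'e--Birkhoff--Witt theorem $\A$ is finite dimensional. Thus $\Gamma$ is finite, and so is $D_1$.
\end{proof}

\section{Odd primes}\label{sec:odd}

\subsection*{The prime $3$}
Here $P=G\langle\rho\rangle$. The algebra $\el$ is generated by $e=\bar\rho$ and $\bar x_1,\dots,\bar x_m$, and $\sigma$ acts on $\A_i$ as $(-1)^i$. Let $\g$ be the ideal of $\el$ spanned by the $\bar x_i$ and the components of degree at least $2$. Let $\m$ be the sum of the components of $\g$ of odd degree.

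A homogeneous $z\in\m$ is the symbol of some $g\in G_0$. It is then also the symbol of $[g,\sigma]\in Q_0$, because $-2z=z$. In particular $z$ is nilpotent.

The space $\m$ is a Lie triple system under $(a,b,c)=[[a,b],c]$. We write $\Delta(a,b)$ for the operator $c\mapsto(a,b,c)$ on $\m$. These operators act on the left, and $\circ$ denotes their anticommutator.

\begin{lemma}\label{lem:ids}
The product $(a,b,c)$ and the map $(a,b,c,d)\mapsto\Delta(a,b)\circ\Delta(c,d)$ are alternating.
\end{lemma}
\begin{proof}
Let $z_0,\dots,z_4\in\m$ be homogeneous, and lift them to $\M(G)$. Let $\mathcal U$ be the group generated by the elements $1+z_j\ep_j$ of $\A\otimes E$; these generators are inverted by $\sigma$. Put $\mathcal P=\{u^{-1}u^\sigma\mid u\in\mathcal U\}$.

The triality identity says that $([g,\sigma]\rho^{-1})^3=1$ for $g\in G$, and $\rho$ has image $1$ at level $0$. Therefore $W^3=1$ for all $W\in\mathcal P$. Moreover, $YWY\in\mathcal P$ whenever $W\in\mathcal P$ and $Y\in\mathcal U$ is inverted by $\sigma$.

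Suppose that $W\in\mathcal P$ does not involve $\ep_0$. The coefficient of $\ep_0$ in the equation $\big((1+z_0\ep_0)W(1+z_0\ep_0)\big)^3=1$ gives
\[
z_0+z_0^W+z_0^{W^{-1}}=0 .
\]
Since $W^\sigma=W^{-1}$, this says that the component of $z_0^W$ of odd degree is $z_0$.

Put $x=z_1\ep_1+z_2\ep_2$, $y=z_3\ep_3+z_4\ep_4$, $\xi=\ad x$ and $\eta=\ad y$. Then
\[
W_1=1+x+\tfrac12x^2=(1-z_2\ep_2)(1+z_1\ep_1)(1-z_2\ep_2)
\]
lies in $\mathcal P$, and so does $W_2=1+y+\frac12y^2$. Conjugation by $W_1$ is $1-\xi+\frac12\xi^2$, and similarly for $W_2$.

Taking $W=W_1$ gives $\xi^2z_0=0$. Thus $\ad a\,\ad b+\ad b\,\ad a$ vanishes on $\m$ for all $a,b\in\m$, and $(a,b,c)$ is alternating.

Now take $W=W_2W_1W_2$ and the coefficient of $\ep_1\ep_2\ep_3\ep_4$. Since $\xi^2$ and $\eta^2$ vanish on $\m\otimes E$, we get $\eta\xi^2\eta=0$ on $\m\otimes E$. There we also have $\xi\eta=-\eta\xi$, so $[\xi,\eta]^2=0$. In other words,
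\[
\Delta(z_1,z_3)\circ\Delta(z_2,z_4)+\Delta(z_1,z_4)\circ\Delta(z_2,z_3)=0 .
\]
Together with the skew-symmetry of $\Delta$, this proves the second claim.
\end{proof}

The next lemma is a linear counterpart of the Bruck--Slaby theorem on commutative Moufang loops \cite{Br}.

\begin{lemma}\label{lem:BS}
If the triple system $\m$ is generated by finitely many homogeneous elements $a_i$, then it is finite dimensional.
\end{lemma}
\begin{proof}
The operators $\Delta(a,b)$ span a positively graded Lie algebra $L$, with
\begin{equation}\label{eq:der}
[\Delta(a,b),\Delta(c,d)]=\Delta((a,b,c),d)+\Delta(c,(a,b,d)).
\end{equation}
By Lemma \ref{lem:ids}, $\Delta(a,b)^2=0$.

Fix $a$, and write $X_u=\Delta(a,u)$. The $X_u$ anticommute. Put $z=[X_u,X_v]$. Then $z=2X_uX_v$, and also $z=X_w$ with $w=(a,u,v)$. So $z$ both commutes and anticommutes with each $X_c$, whence $zX_c=X_cz=0$. Since $\Delta(w,d)$ anticommutes with $z=\Delta(a,w)$, Lemma \ref{lem:ids} gives
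\[
z\Delta(c,d)z=\big(\Delta(a,w)\circ\Delta(c,d)\big)z=-\big(X_c\circ\Delta(w,d)\big)z=X_cz\Delta(w,d)=0 .
\]
Hence $z$ is a sandwich of $L$. Let $Z$ be the span of all these sandwiches, for all $a,u,v$.

Modulo $Z$, the commutator \eqref{eq:der} vanishes when $a=c$, so it is alternating in its four arguments. It also changes sign under the even permutation that interchanges the two pairs. Therefore it vanishes, and $Z=[L,L]$. By \eqref{eq:der}, the element $\Delta((a,b,c),d)$ is symmetric in $c,d$ modulo $Z$. It is skew in $a,b,c$, so it lies in $Z$. Consequently the $\Delta(a_i,a_j)$ span $L/[L,L]$, and they generate $L$.

Now $Z/[Z,Z]$ is a finitely generated module for the abelian Lie algebra $L/Z$, whose generators act nilpotently. So it is finite dimensional, and $Z$ is generated by finitely many sandwiches. By Theorem \ref{thm:KZ}, $L$ is finite dimensional. It has a basis of operators of square zero, so it generates a finite-dimensional associative algebra. Finally, the $a_i$ generate $\m$ as a module over this algebra.
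\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop} for $p=3$]
Write $\delta z=[z,e]$. Then $\delta^3=0$, since $e^3=0$. For $x\in\M(G)$, (T1) gives $[[x,\rho],\rho]=x^{-3\rho}$. So for homogeneous $z\in\m$ we have $\delta^2z=-z^3$ if $z$ has degree $1$, and $\delta^2z=0$ otherwise. In both cases $\delta^2z$ centralizes $\m$, because $(\ad z)^2\m=0$. Hence
\[
[\delta y,\delta z]=\delta[\delta y,z]\qquad(y,z\in\m),
\]
and $\te=\delta\m$ is a subalgebra of $\g$.

The homogeneous elements of $\te$ are symbols of elements $x^{-1}x^\rho$ with $x\in Q_0$. These have finite order by (T1), so their symbols are nilpotent. By Lemma \ref{lem:PI}, $\te$ satisfies a polynomial identity. By Theorem \ref{thm:Z}, the subalgebra $\te_0$ generated by the $\delta\bar x_i$ is finite dimensional. It has a basis of nilpotent elements, so the $\te_0$-submodule $V\subseteq\m$ generated by all $\bar x_i$ and $\delta^2\bar x_i$ is finite dimensional.

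The Lie algebra $\g$ is generated by the elements $\bar x_i$, $\delta\bar x_i$ and $\delta^2\bar x_i$. So it is the sum of $\te_0$ and the subalgebra generated by $V$. As $\te_0$ lies in even degrees, $V$ generates the triple system $\m$. Thus $\m$ is finite dimensional by Lemma \ref{lem:BS}, and Lemma \ref{lem:finish} applies to $\F_3e+\m$.
\end{proof}

\subsection*{The primes $p>3$}
Here we follow the strategy of \cite{GSZ}, with Lemma \ref{lem:PI} in place of the Engel identity. We use two theorems of Filippov on Malcev algebras in characteristic greater than $3$; see \cite[Section 5]{GSZ}.
\begin{enumerate}[(F1)]
\item A prime Malcev algebra is either a Lie algebra, or an order in a $7$-dimensional simple non-Lie Malcev algebra over a field.
\item A finitely generated solvable Malcev algebra is nilpotent if all its Lie homomorphic images are nilpotent.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:prop} for $p>3$]
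Now $P=G$, and $\el$ is a Lie algebra with triality. The space $\m=\{z\in\el\mid z^\sigma=-z\}$ is a Malcev algebra under $a*b=[a^\rho-a^{\rho^2},b]$ by \cite{Gr03}. It is generated by the $\bar x_i$ by \cite[Lemma 3.4]{GSZ}.

A homogeneous $a\in\m$ is the symbol of some $x\in Q_0$, and $x^\rho x^{-\rho^2}$ has finite order. So both $a$ and the operator $\ell_a\colon b\mapsto a*b$ are nilpotent. By Lemma \ref{lem:PI}, $f(\ell_{a_1},\dots,\ell_{a_r})=0$ for all $a_j$ of large degree. Hence every Lie homomorphic image of $\m$ satisfies a polynomial identity, and it is nilpotent by Theorem \ref{thm:Z}.

Suppose that $\m$ is infinite dimensional. Graded ideals of finite codimension are finitely generated as ideals. By Zorn's lemma, $\m$ has an infinite-dimensional graded quotient $\mathfrak n$ in which every nonzero graded ideal has finite codimension.

If two nonzero ideals of $\mathfrak n$ have zero product, then so do the graded ideals spanned by their highest components. Then $\mathfrak n$ is solvable, and it is nilpotent by (F2), a contradiction. So $\mathfrak n$ is prime, and it is not a Lie algebra.

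By (F1), $\mathfrak n$ spans an algebra of traceless octonions under the commutator. The norm $q$ of this algebra and its polar form satisfy
\[
\ell_a^3=-4q(a)\ell_a,\qquad q(a*b)=4q(a)q(b)-q(a,b)^2 .
\]
The first equation shows that $q$ vanishes on the homogeneous elements of $\mathfrak n$. The second then shows that the polar form is zero, which is absurd. Thus $\m$ is finite dimensional, and Lemma \ref{lem:finish} applies.
\end{proof}

This completes the proofs of Theorem \ref{thm:prop} and Theorem B.

\section{Chief factors of groups with triality}\label{sec:chief}

Throughout this section $G$ is of finite type and $\M(G)$ is periodic. A \emph{chief factor} is a chief factor $A/B$ of $\Gh$ with $B<A\le G$ open. We will show that a single open subgroup centralizes all of them. Recall that $G$ has only finitely many open subgroups of each index.

Let $\mathcal F$ be the space of continuous functions $f\colon D\to\F_2$ such that $f(s^t)=f(s)+f(t)$ whenever $s$ and $t$ have different colors. Suppose that $s$ and $s'$ have the same color. Choose $t$ of another color and put $u=t^{s'}$. Then $s'=ts'u$, and conjugating in three steps gives
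\[
f(s^{s'})=f(s)+f(t)+f(s')+f(u)=f(s).
\]
So the zero set of $f$ is invariant under conjugation by its own elements. If it contains the $m+2$ generating reflections, then it is all of $D$. Hence $\mathcal F$ is finite, and the kernel $H_0$ of the action of $G$ on $\mathcal F$ is open and normal in $\Gh$. Put $K_i=[H_0,\sigma_i]$.

\begin{definition}
A chief factor is \emph{split} if it is centralized by $K_1\cap K_2\cap K_3$.
\end{definition}

\begin{lemma}\label{lem:split}
The intersection $N$ of the centralizers in $G$ of the split chief factors is open.
\end{lemma}
\begin{proof}
For $x,y\in\M(H_0)$ we have $x^\rho\in K_2$ and $x^{\rho^2}\in K_3$. Therefore
\[
x\cdot y\equiv yx\pmod{K_2},\qquad x\cdot y\equiv xy\pmod{K_3}.
\]
So the image of $\M(H_0)$ in $H_0/K_i$, for $i=2,3$, is a closed subgroup. It is periodic, and it equals the image of $K_1$. Thus $K_1/(K_1\cap K_2\cap K_3)$ is periodic, and Lemma \ref{lem:open} applies to $G/N$.
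\end{proof}

\begin{lemma}\label{lem:perm}
Suppose that a finite quotient of $\Gh$ acts on a group or vector space $Y$. Suppose that $Y$ is generated by a family $(Y_\omega)_{\omega\in\Omega}$, $|\Omega|>1$, which is permuted transitively. Assume that
\begin{enumerate}
\item[$(*)$] every orbit of a frame on $\Omega$ has length $1$ or $3$, and if the orbit of $\omega$ has length $3$, then the reflection in the frame that fixes $\omega$ acts trivially on $Y_\omega$.
\end{enumerate}
Then $K_1\cap K_2\cap K_3$ acts trivially on $Y$.
\end{lemma}
\begin{proof}
Fix $\omega$. Put $f(s)=0$ if $s$ fixes $\omega$, and $f(s)=1$ otherwise. By $(*)$, either none or exactly two of the reflections in a frame move $\omega$. So $f\in\mathcal F$, and some $\sigma_i$ fixes $\omega$. Hence every reflection in $\sigma_i^{H_0}$ fixes $\omega$.

If a reflection $s$ fixes $\omega$, then some reflection $t$ of another color moves $\omega$, since otherwise all of $D$ would fix $\omega$. By $(*)$ for $\langle s,t\rangle$, $s$ acts trivially on $Y_\omega$. So $K_i$ acts trivially on $Y_\omega$.
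\end{proof}

The orbit analysis in the next proof goes back to Doro \cite{Do}.\begin{lemma}\label{lem:nonab}
Some open subgroup $G_1$ of $G$ centralizes all nonabelian chief factors.
\end{lemma}
\begin{proof}
Let $Y=\prod_{\omega\in\Omega}Y_\omega$ be such a factor, with the $Y_\omega$ simple. Suppose first that $|\Omega|>1$. We verify $(*)$. Let $\langle s,t\rangle$ be a frame, let $\theta=st$, and let $x\in Y_\omega$. The element $c=[x,s]=x^{-1}x^s$ satisfies \eqref{eq:tri}.

If the stabilizer of $\omega$ in the frame is trivial, then the $\omega$-component of $cc^\theta c^{\theta^2}$ is $x^{-1}$. This is impossible for $x\neq1$.

If the stabilizer is $\langle\theta\rangle$, then $x$ commutes with $x^\theta$, since $c$ commutes with $c^\theta$. Applying this to the frames $\langle s^y,t\rangle$ with $y\in Y_\omega$, we find that $x$ commutes with all conjugates of $x^\theta$ in $Y_\omega$. This too is impossible for $x\ne1$.

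If the stabilizer has order $2$, we may assume that it is $\langle s\rangle$. Then $c$, $c^\theta$ and $c^{\theta^2}$ lie in different factors, so $c=1$. Thus $(*)$ holds, and $Y$ is split.

Now suppose that $Y$ is simple. The involution $\sigma$ acts nontrivially on $Y$, since otherwise $\Gh$ would centralize $Y$. So $Y=[Y,S]$, and $Y$ acts faithfully and transitively on $\M(Y)$. If $W$ is a proper normal subloop of $\M(Y)$, then $Y$ acts faithfully on $\M(Y)/W$, while $W^\rho$ acts trivially. So $W=1$, and $\M(Y)$ is a simple loop.

By Liebeck \cite{Li}, a finite simple Moufang loop is a group or a Paige loop over some field $\F_q$, and the latter contains $\mathrm{PSL}_2(q)$. By the classification of finite simple groups, there are thus only finitely many finite simple Moufang loops of each exponent.

Assume that there are simple chief factors $Y_1,Y_2,\dots$ of strictly increasing orders. The outer automorphism group of a finite simple group is solvable of derived length at most $3$. Hence the third derived subgroup of $G$ maps onto each $Y_j$, and therefore onto $\prod_jY_j$. So a subloop of $\M(G)$ maps onto $\prod_j\M(Y_j)$, which has an element of infinite order. This contradiction shows that the simple chief factors have bounded order, so they have only finitely many centralizers. Lemma \ref{lem:split} completes the proof.
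\end{proof}

We turn to abelian chief factors. By (T3), such a factor is annihilated by $\sum_{\tau\in\Sigma}\operatorname{sgn}(\tau)\tau$ for every frame $\Sigma$.

\begin{lemma}\label{lem:weights}
Let $Y$ be a module with this property, over an algebraically closed field of characteristic $p$, for a finite group with triality extended by $S$. Let $A$ be an abelian $p'$-subgroup of the group with triality, normalized by a frame $\Sigma$. Then $\Sigma$ satisfies the condition in $(*)$ for the family of weight spaces $Y_\omega$ of $A$.
\end{lemma}
\begin{proof}
Apply the alternating sum to $v\in Y_\omega$, and take the component in $Y_\omega$. If $\omega$ has trivial stabilizer, we get $v=0$. If the stabilizer is generated by a reflection $s$, we get $vs=v$.

It remains to exclude the stabilizer $\langle\theta\rangle$, where $\Sigma=\langle s,t\rangle$ and $\theta=st$. In that case $1+\theta+\theta^2=0$ on $Y_\omega$. Since $s$ moves $\omega$, there is $a\in A$ such that $\zeta=\omega([a,s])\ne1$. The frames $\langle s^{a^j},t\rangle$ permute the weights as $\Sigma$ does, and $s^{a^j}t=[a,s]^j\theta$ acts on $Y_\omega$ as $\zeta^j\theta$. Hence $\zeta^3=1$, so $p\ne3$, and
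\[
1+\zeta^j\theta+\zeta^{2j}\theta^2=0\quad\text{on } Y_\omega\qquad(j=0,1,2).
\]
Adding these three equations gives $3=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ab}
The centralizers of the abelian chief factors that are not split have bounded index in $G$.
\end{lemma}
\begin{proof}
Let such a factor be a $p$-group, and let $Y$ be an irreducible constituent of its scalar extension to $\overline{\F}_p$. All constituents are Galois conjugate, so $Y$ has the same centralizer as the factor. Let $B$ be the quotient of $G$ by this centralizer, and put $\widehat B=B\rtimes S$. Then $O_p(B)=1$.

Let $Z$ be the cyclic group of elements of $B$ that act as scalars; it is central in $\widehat B$. By Lemmas \ref{lem:perm} and \ref{lem:weights}, every abelian subgroup of $B$ that is normal in $\widehat B$ lies in $Z$, since otherwise the factor would be split.

Let $F$ be the Fitting subgroup of $B$. It is a $p'$-group with center $Z$. Its class is at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and noncentral. So $V=F/Z$ is abelian, and commutation is a nondegenerate $\widehat B$-invariant pairing $V\times V\to Z$.

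Let $A$ be an $S$-invariant abelian subgroup with $Z\le A\le F$. By nondegeneracy, $F$ permutes transitively the $|A/Z|$ characters of $A$ that extend the scalar action of $Z$. So all of them are weights of $Y$. By Lemma \ref{lem:weights}, each is fixed by some $\sigma_i$. But $\sigma_i$ fixes at most $|A/Z|/|[A/Z,\sigma]|$ of them. Hence
\begin{equation}\label{eq:three}
|[A/Z,\sigma]|\le3 .
\end{equation}

The group $[V,\sigma]$ is the image of $\M(F)$. We claim that its order is at most $27$. Let $x\in\M(F)\setminus Z$. By (T1) we may apply \eqref{eq:three} to $\langle Z,x,x^\rho\rangle$, and we find that $xZ$ has order at most $3$. So the elements of $[V,\sigma]$ orthogonal to $x$ and $x^\rho$ form a subgroup of index at most $9$. If $|[V,\sigma]|>27$, there is therefore $y\in\M(F)$ that commutes with $x$ and $x^\rho$ and does not lie in $\langle Z,x\rangle$. Then $A=\langle Z,x,x^\rho,y,y^\rho\rangle$ is abelian, and $[A/Z,\sigma]$ contains $xZ$ and $yZ$. This contradicts \eqref{eq:three}.

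It follows that $|[V,\widehat B]|\le27^{m+2}$. The orthogonal complement of $[V,\widehat B]$ is $C_V(\widehat B)$. Commutation embeds this group in $\Hom(\widehat B,Z)$, which has order at most $2$. So $|V|$ is bounded.

If $L$ is the layer of $B$, then $Z(L)\le Z$, and $L/Z(L)$ is a direct product of nonabelian chief factors. So $|L/Z(L)|\le|G:G_1|$ by Lemma \ref{lem:nonab}. Thus $F^*/Z$ has bounded order, where $F^*=FL$ is the generalized Fitting subgroup.

The centralizer of $F^*/Z$ in $B$ has bounded index. It maps to $\Hom(F^*/Z,Z)$ with kernel $C_B(F^*)=Z(F^*)=Z$. So $|B:Z|$ is bounded, and $|B|$ is bounded by Lemma \ref{lem:schur}.
\end{proof}

\begin{proposition}\label{prop:virt}
The group $G$ has an open pronilpotent subgroup that is normal in $\Gh$.
\end{proposition}
\begin{proof}
The intersection of the centralizers of all chief factors is pronilpotent. It is open by Lemmas \ref{lem:split}, \ref{lem:nonab} and \ref{lem:ab}.
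\end{proof}

\section{Periodic profinite Moufang loops}\label{sec:final}

An open subgroup $H$ of $G$ is finitely generated, but this does not by itself imply that the loop $\M(H)$ is finitely generated. The following lemma supplies what we need. We write $\Phi$ for the Frattini subgroup.

\begin{lemma}\label{lem:schreier}
Let $G$ be of finite type with $\M(G)$ periodic. Let $H$ be an open pro-$p$ subgroup of $G$ that is normal in $\Gh$. Then $\M(H)$ is finitely generated.
\end{lemma}
\begin{proof}
For $s\in D$, the group $[H,s]$ is normal in $H$ and depends only on the class $s^H$. Write $s\sim s'$ if $s'$ is conjugate to $s$ under $\Phi([H,s])$. This is a $\Gh$-invariant equivalence relation on $D$, with closed classes. Let $N$ be the kernel of the action of $G$ on these classes, and put $K=[H,\sigma]$.

Let $w\in\M(G)$ with $w\sigma\sim\sigma$. The relation $\sim$ on $D_1$ is invariant under all translations of the loop, so $L_w$ and $R_w$ fix every class. By (T2), the elements $w$, $w^\rho$ and $w^{\rho^2}$ fix every class in $D_1$. Conjugating by $\rho$, we see that $w\in N$.

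In particular, $[\varphi,\sigma]\in N$ for all $\varphi\in\Phi(K)$. Conjugating by $H$, we find that $\Phi(K)$ commutes modulo $N$ with all of $\sigma^H$, and hence with $K$. So the derived group of $KN/N$ is central and has exponent dividing $p$. For $k\in K$, the element $[k,\sigma]$ has finite order and is congruent to $k^{-2}$ modulo $[K,K]$. Therefore $KN/N$ is periodic. By Lemma \ref{lem:open}, $G/N$ is finite, so there are only finitely many classes.

Let $v_1\sigma,\dots,v_r\sigma$ represent the classes contained in $\sigma^H$, and let $V\subseteq\M(H)$ be the subloop generated by the $v_i$. If $s\sim v_i\sigma$, then $s\sigma\in\Phi(K)v_i$. So the $v_i$ generate the group $K$. By (T2), the set $V\sigma$ is invariant under $K$. It therefore contains every class in $\sigma^H$, and $V=\M(H)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The closed subloop generated by finitely many elements is again periodic and profinite. So it suffices to show that $\M(G)$ is finite when $G$ is of finite type and $\M(G)$ is periodic.

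Let $H=\prod_pH_p$ be the subgroup given by Proposition \ref{prop:virt}. Then $\M(H)=\prod_p\M(H_p)$. By periodicity, only finitely many of these factors are nontrivial.

Fix $p$. Lemma \ref{lem:schreier}, applied to $G/\prod_{q\ne p}H_q$, shows that $\M(H_p)$ is finitely generated. So it is the loop of a pro-$p$ subgroup of finite type. Being periodic, it has no nonabelian free subgroup, and it is finite by Theorem \ref{thm:prop}.

Thus $\M(H)$ is finite, that is, the class $\sigma^H$ is finite. Since $H$ has finite index in $G$, the set $D_1=\M(G)\sigma$ is finite.
\end{proof}

\begin{corollary}
\begin{enumerate}[\rm a)]
\item A finitely generated periodic residually-$p$ Moufang loop is finite if it satisfies an identity that does not hold in all groups.
\item The multiplication group of a periodic profinite Moufang loop is locally finite.
\item For all $m$ and $n$, there are up to isomorphism only finitely many finite $m$-generated Moufang loops of exponent dividing $n$.
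\end{enumerate}
\end{corollary}
\begin{proof}
a) The identity holds in the pro-$p$ completion, and it fails in every nonabelian free group. Apply Theorem B.

b) Write the loop as $\M(G)$ with $G$ profinite. By (T2), any finite set of translations lies in the image of a subgroup of $G$ of finite type. This subgroup is finite by Theorem A and Lemma \ref{lem:schur}.

c) The direct product of a set of representatives is periodic and profinite. It has an $m$-generated subloop that projects onto every factor, and this subloop is finite by Theorem A.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} G. Benkart, S. Madariaga and J. M. P\'erez-Izquierdo, \emph{Hopf algebras with triality}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1001--1023.

\bibitem{Br} R. H. Bruck, \emph{A survey of binary systems}, Springer, 1958.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

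\bibitem{Do} S. Doro, \emph{Simple Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 377--392.

\bibitem{Gl} G. Glauberman, \emph{On loops of odd order II}, J. Algebra \textbf{8} (1968), 393--414.

\bibitem{GW} G. Glauberman and C. R. B. Wright, \emph{Nilpotence of finite Moufang $2$-loops}, J. Algebra \textbf{8} (1968), 415--417.

\bibitem{Gr85} A. N. Grishkov, \emph{The weak Burnside problem for Moufang loops of prime period}, Dokl. Akad. Nauk SSSR \textbf{285} (1985), 534--536.

\bibitem{Gr03} A. N. Grishkov, \emph{Lie algebras with triality}, J. Algebra \textbf{266} (2003), 698--722.

\bibitem{GSZ} A. Grishkov, L. Sabinina and E. Zelmanov, \emph{The restricted Burnside problem for Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 201--211; arXiv:2005.11824.

\bibitem{GZ06} A. N. Grishkov and A. V. Zavarnitsine, \emph{Groups with triality}, J. Algebra Appl. \textbf{5} (2006), 441--463.

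\bibitem{GZ15} A. N. Grishkov and A. V. Zavarnitsine, \emph{Multiplication formulas in Moufang loops}, arXiv:1507.05262.

\bibitem{HN} J. I. Hall and G. P. Nagy, \emph{On Moufang $3$-nets and groups with triality}, Acta Sci. Math. (Szeged) \textbf{67} (2001), 675--685.

\bibitem{KZ} A. I. Kostrikin and E. I. Zelmanov, \emph{A theorem on sandwich algebras}, Trudy Mat. Inst. Steklov. \textbf{183} (1990), 106--111.

\bibitem{Li} M. W. Liebeck, \emph{The classification of finite simple Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 33--47.

\bibitem{Na} G. P. Nagy, \emph{Burnside problems for Moufang and Bol loops of small exponent}, Acta Sci. Math. (Szeged) \textbf{67} (2001), 687--696.

\bibitem{Wi} J. S. Wilson, \emph{On the structure of compact torsion groups}, Monatsh. Math. \textbf{96} (1983), 57--66.

\bibitem{WZ} J. S. Wilson and E. I. Zelmanov, \emph{Identities for Lie algebras of pro-$p$ groups}, J. Pure Appl. Algebra \textbf{81} (1992), 103--109.

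\bibitem{Ze92} E. I. Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77} (1992), 83--95.

\bibitem{Ze17} E. Zelmanov, \emph{Lie algebras and torsion groups with identity}, J. Comb. Algebra \textbf{1} (2017), 289--340.

\end{thebibliography}
\end{document}
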